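\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\bf Exact phase stability in charged Jackiw-Teitelboim gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which dilaton-Maxwell couplings $Z(\phi)$ give stable charged black holes in Jackiw-Teitelboim (JT) gravity, exactly in the charge $Q$ and in Newton's constant $G_N$. The quantum theory at fixed charge is defined by the string equation of the associated gas of conical defects. We prove that its disk density of states is non-negative for all values of the parameters if and only if $1/Z$ is completely monotone. For these couplings the entropy is strictly concave in the energy, and the heat capacity obeys $3/2<C\le 3/2+2\pi^2T/G_N$ at every temperature and charge. Both bounds are optimal, and the neutral black hole attains the upper one. Every order of the genus expansion is analytic in $Q$. The result covers the quadratic coupling of Lala and Roychowdhury, and any gas of sharp or blunt defects with negative weights. Some couplings that are classically stable at every charge fail the criterion.
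\end{abstract}

\section{Introduction and Motivations}

JT gravity \cite{Teitelboim,Jackiw,AP} describes nearly AdS$_2$ black holes and the low energy sector of the Sachdev-Ye-Kitaev (SYK) model \cite{MSY}. At finite density the bulk also contains a Maxwell field, whose kinetic term is multiplied by a function $Z(\phi)$ of the dilaton \cite{Davison}. Lala and Roychowdhury \cite{LR} studied the resulting black holes for a quadratic and an exponential coupling. Working classically and to order $Q^2$, they found no first order transition and proposed a universal pattern of phase stability.

The classical problem can be treated exactly. The solutions are known for any coupling \cite{LMK}, and their phases follow from Witten's analysis of general dilaton potentials \cite{WittenPT}, which was applied to charged black holes in \cite{KBS,CRG}.

The quantum problem is harder. The neutral theory is solved \cite{SW,SSS}, and gauge fields can be included one charge sector at a time \cite{Iliesiu,IT}. A deformation of the potential acts as a gas of conical defects. The gas was summed for sharp defects in \cite{MT,WittenMM}. A string equation for arbitrary defects was proposed by Turiaci, Usatyuk and Weng \cite{TUW} and supported by the computations of \cite{ET}.

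This solution need not be stable, or even have a positive density of states. Maxfield and Turiaci \cite{MT} examined positivity for one species, using the string equation for sharp defects. Johnson and Rosso \cite{JR} traced negative densities to multi-valued solutions of the string equation, and found jumps of the ground state energy in examples with one or two species. Kruthoff and Levine \cite{KL} studied blunt defects by saddle point methods as $G_N\to0$. To our knowledge, neither a general positivity criterion nor a bound on the exact heat capacity has been obtained. The quadratic coupling of \cite{LR} corresponds to a continuum of arbitrarily blunt defects, so the results for sharp defects do not apply to it.

Here we obtain a necessary and sufficient criterion, together with optimal bounds on the heat capacity. The main new step is to treat the inverse Newton constant as a radial variable. The string equation then becomes a boundary condition for an equation that obeys a maximum principle.

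Section \ref{sec:bh} defines the theory and states the result. Section \ref{sec:gen} constructs the ground state and compares the charged theory with the neutral one. Section \ref{sec:phase} derives the stability properties and the converse. Sections \ref{sec:ex1} and \ref{sec:ex2} return to the two models of \cite{LR}, and Section \ref{sec:end} concludes. The classical limit is recovered in the Appendix.

\section{Charged 2D black holes}\label{sec:bh}

\subsection{Classical solutions}

We take the Euclidean action
\begin{equation}
I=-S_0\chi-\frac{\ell}{4\pi}\int d^2x\sqrt g\left[\phi R+2(\phi-\phi_0)-\frac14Z(\phi)F^2\right]+I_{\rm bdy},
\qquad \ell=\frac{2\pi}{G_N},
\end{equation}
with $\phi_0$ a real constant. The conventions of \cite{LR} correspond to $\phi=\Phi^2$, $\phi_0=1$ and $\ell=4\pi$.

To have a defect expansion, we assume throughout that for large $\phi$
\begin{equation}\label{mu}
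\frac12\int_\phi^\infty\frac{d\phi'}{Z(\phi')}=\int_{(0,\infty)}e^{-s\phi}\,\mu(ds).
\end{equation}
Here $\mu$ is a real measure, possibly signed, and the integral converges absolutely. A function $f$ is \emph{completely monotone} on a half-line if $(-1)^nf^{(n)}\ge0$ there for all $n\ge0$. By Bernstein's theorem and uniqueness of the Laplace transform \cite{Widder}, $1/Z$ is completely monotone for large $\phi$ exactly when $\mu\ge0$.

At fixed charge, Gauss' law replaces the Maxwell term by $-Q^2/2Z$. With $y=\phi-\phi_0$, the total dilaton potential is $M'(y)$, where
\begin{equation}\label{M}
M(y)=y^2+\hat\nu(y),\qquad \hat\nu(y)=\int e^{-sy}\nu(ds),\qquad \nu(ds)=Q^2e^{-s\phi_0}\mu(ds).
\end{equation}
The Lorentzian black holes are \cite{LMK,WittenPT}
\begin{equation}\label{metric}
ds^2=-4f\,dt^2+\frac{dy^2}{f},\qquad f=M(y)-E,\qquad E=M(y_h).
\end{equation}
Their temperature is $T=M'(y_h)/2\pi$ and their entropy is $\ell y_h$ plus a constant. The classical heat capacity is therefore
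\begin{equation}\label{Ccl}
C_{\rm cl}=\frac{2\pi\ell\,T}{M''(y_h)},\qquad M''=2+\frac{Q^2Z'}{2Z^2}.
\end{equation}
Any non-decreasing $Z$ thus gives a single stable classical branch at every charge.

\subsection{The quantum theory at fixed charge}

The string equation of \cite{TUW}, in the form given in \cite{KL}, is built from
\begin{equation}\label{string}
\cF(u)=\int\frac{dy}{2\pi i}\,e^{\ell y}\left(y-\sqrt{M(y)-u}\right),
\end{equation}
with a vertical contour to the right of all singularities. The ground state energy $E_0$ is the largest real root of $\cF$. The disk density of states and partition function are
\begin{equation}\label{rho}
\rho(E)=\frac{e^{S_0}}{2\pi}\int_{E_0}^E\frac{\partial_u\cF(u)\,du}{\sqrt{E-u}},\qquad
\cZ(\beta)=\int_{E_0}^\infty\rho(E)e^{-\beta E}dE .
\end{equation}
The normalisation of $\rho$ will play no role. In our units $\beta=\ell/2\pi T$, and the heat capacity is $C=\beta^2\partial_\beta^2\log\cZ$.

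Expanding \eqref{string} in $\nu$ gives
\begin{equation}\label{gas}
\cF(u)=\cF_0(u)+\sum_{n\ge1}\frac{(-1)^n}{2^nn!}\int_{(0,\ell]}\nu^{*n}(ds)\left(\frac{\ell-s}{\sqrt u}\right)^{n-1}I_{n-1}\big((\ell-s)\sqrt u\big),
\end{equation}
where $\cF_0(u)=\sqrt u\,I_1(\ell\sqrt u)/\ell$ and $\nu^{*n}$ is the $n$-fold convolution. Each factor of $\nu$ represents a defect of deficit angle $2\pi s/\ell$, and positive $\nu$ means negative defect weight. Only $s\le\ell$ contributes, and an atom at $s=\ell$ (a cusp) is counted in full. For $0\le x\le\ell$ the Bessel series gives
\begin{equation}\label{bessel}
\left|(x/\sqrt u)^{k}I_k(x\sqrt u)\right|\le\frac{(\ell^2/2)^k}{k!}\,I_0\big(\ell\sqrt{|u|}\big),
\end{equation}
so $\cF$ is entire in $u$ and $Q^2$.

We take \eqref{string} and \eqref{rho} as the definition of the quantum theory. For blunt defects this is the prescription of \cite{TUW,ET}, which we do not rederive. Our result is the following statement about it.

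\begin{theorem}\label{main}
{\rm (A)} Suppose that $1/Z$ is completely monotone. Then for every $\ell>0$ and all real $\phi_0$ and $Q$:
\begin{enumerate}
\item[\rm(i)] $\cF$ has a largest real root $E_0\ge0$, and $\partial_u\cF>0$ on $[E_0,\infty)$. The root is a real-analytic, non-decreasing function of $Q^2$.
\item[\rm(ii)] For $E>E_0$ we have $\rho(E)>0$ and $\partial_E^2\log\rho(E)<0$.
\item[\rm(iii)] At every temperature,
\begin{equation}\label{bound}
\frac32<C\le\frac32+\pi\ell\,T .
\end{equation}
\item[\rm(iv)] Every amplitude of fixed genus and fixed number of boundaries is real-analytic in $Q$.
\end{enumerate}
{\rm (B)} Suppose that $1/Z$ is not completely monotone on any half-line. Then for some $\ell$, $\phi_0$ and $Q$ the root $E_0$ exists and $\rho$ takes negative values.
\end{theorem}

\section{General solutions: An exact approach}\label{sec:gen}

From here until Section \ref{sec:converse} we assume $\nu\ge0$.

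\subsection{An auxiliary radial problem}

Define right-continuous functions of $x\ge0$ by their Laplace transforms at large $y$,
\begin{equation}\label{FG}
\int_0^\infty e^{-xy}\cF(u,x)\,dx=y-\sqrt{M-u},\qquad
\int_0^\infty e^{-xy}G(u,x)\,dx=\frac1{\sqrt{M-u}} .
\end{equation}
Thus $\cF(u)=\cF(u,\ell)$. Expanding in $(\hat\nu-u)/y^2$ gives
\begin{equation}
G(u,x)=\sum_{n\ge0}\binom{-1/2}{n}\int_{[0,x]}\frac{(x-s)^{2n}}{(2n)!}\,(\nu-u\delta_0)^{*n}(ds).
\end{equation}
Hence $G$ is entire in $u$ and $Q^2$, and has a locally Lipschitz first derivative in $x$.

For functions of $(u,x)$, a dot denotes $\partial_u$ and a prime denotes $\partial_x$. Second $x$-derivatives are taken from the right, which matters only at atoms of $\nu$. We write $f_s=f(x-s)$, and integrals against $\nu$ run over $0<s\le x$. The series gives $G(u,0)=1$ and $G'(u,0)=0$, while \eqref{FG} gives
\begin{equation}\label{dots}
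\dot\cF=\tfrac12G,\qquad \dot G=\tfrac12\,G*G*G,
\end{equation}
with convolution in $x$.

Introduce the operator
\begin{equation}
\cD f=f'-\frac12\int s\,f_s\,\nu(ds).
\end{equation}
The Laplace transform of $\cD f$ is $\frac12M'\hat f-f(0)$, and multiplication by $x$ transforms to $-\partial_y$. Differentiating the first equation of \eqref{FG} in $y$, and then twice in $u$, we obtain
\begin{equation}\label{ladder}
\cD G=x\cF,\qquad \cD\dot G=\tfrac x2G,\qquad \cD\ddot G=\tfrac x2\dot G .
\end{equation}

The second transform in \eqref{FG} satisfies $-(M-u)\,\partial_y\hat G=\frac12M'\hat G$. In terms of $x$ this reads
\[
(xG)''+\int(x-s)\,G_s\,\nu(ds)-uxG=\cD G ,
\]
which simplifies to
\begin{equation}\label{radial}
(xG')'+\int\left(x-\frac s2\right)G_s\,\nu(ds)=u\,x\,G .
\end{equation}
The kernel $x-s/2$ is positive, and the rest of the argument depends on this sign. By \eqref{ladder}, the string equation $\cF(u)=0$ is the boundary condition $\cD G=0$ at $x=\ell$.

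\subsection{The ground state}\label{sec:ground}

Let $U$ be the open set of real $u$ for which $G(u,\cdot)>0$ on $[0,\ell]$.

Every $u>\nu((0,\ell])$ lies in $U$. Indeed, \eqref{radial} gives $(xG')'>0$ for small $x>0$. As long as $G'\ge0$ we have $0<G_s\le G$, and so $(xG')'$ stays positive. Thus $G$ increases on the whole interval.

For $u\in U$, \eqref{dots} gives $\dot G\ge0$. No component of $U$ can therefore have a finite right endpoint, and $U=(u_1,\infty)$ with $u_1\ge-\infty$. On $U$ the slope $\dot\cF(u)=G(u,\ell)/2$ is positive and non-decreasing, so $\cF(u)$ increases to $+\infty$. We now show that it has a non-negative zero in $U$.

Suppose first that $u_1<0$. At $u=0$, \eqref{radial} gives $(xG')'\le0$, so $G'(0,\ell)\le0$. Then $\cF(0)\le0$ by \eqref{ladder}.

Suppose next that $u_1\ge0$. The function $G=G(u_1,\cdot)$ is non-negative on $[0,\ell]$ and has a first zero $x_1\in(0,\ell]$. We claim that $G'(x_1)<0$. Otherwise $G'(x_1)=0$, and integrating $(xG')'\le u_1xG$ twice from $x_1$ gives
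\[
\max_{[x,x_1]}G\le u_1(x_1-x)^2\max_{[x,x_1]}G,\qquad x_1/2\le x<x_1 .
\]
This is impossible for $x$ close to $x_1$. Since $G\ge0$ on $[0,\ell]$, the claim forces $x_1=\ell$. Then \eqref{ladder} gives $\cF(u_1)<0$.

In both cases $\cF$ has exactly one zero $E_0$ in $U$. It is non-negative, simple, and the largest real zero. Moreover,
\begin{equation}\label{pos}
G(u,x)>0,\qquad \cF(u,\ell)\ge0\qquad\text{for }u\ge E_0,\quad 0\le x\le\ell .
\end{equation}

The implicit function theorem continues $E_0$ analytically in $Q^2$. The continued root stays in $U$, because positivity of $G$ on $[0,\ell]$ is an open condition. It is therefore still the largest root. Differentiating \eqref{FG} in $Q^2$ gives
\begin{equation}
\frac{dE_0}{dQ^2}=\int_{(0,\ell]}\frac{G(E_0,\ell-s)}{G(E_0,\ell)}\,e^{-s\phi_0}\mu(ds)\ge0 .
\end{equation}
This proves part (i).

\subsection{Comparison with the neutral black hole}\label{sec:compare}

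Fix $u\ge E_0$ and set $m=\dot G/G$. By \eqref{dots} and \eqref{pos}, $m>0$ on $(0,\ell]$, and $m\sim x^2/4$ as $x\to0$. Insert $\dot G=mG$ in the $u$-derivative of \eqref{radial} and in the second equation of \eqref{ladder}. The results are
\begin{align}
m''+\left(\frac1x+\frac{2G'}{G}\right)m'-1&=\int\left(1-\frac s{2x}\right)(m-m_s)\frac{G_s}{G}\,\nu(ds),\label{m2}\\
m'+m\,\frac{G'}{G}-\frac12\int s\,m_s\frac{G_s}{G}\,\nu(ds)&=\frac x2 .\label{m1}
\end{align}
Eliminating $G'/G$ gives
\begin{equation}\label{NB}
N[m]=\int B_s[m]\,\frac{G_s}{G}\,\nu(ds),
\end{equation}
where
\begin{align*}
N[m]&=m''+\frac{m'}{x}+\frac{(x-2m')\,m'}{m}-1,\\
B_s[m]&=\left(1-\frac s{2x}\right)(m-m_s)-s\,m_s\frac{m'}{m}.
\end{align*}

\paragraph{The neutral profiles.}
For $\nu=0$ and $u=v\ge0$ we have $G_0=I_0(x\sqrt v)$. The product formulae for $I_0$ and $I_1$ give
\begin{equation}\label{neutral}
m_0=\frac{\partial_vG_0}{G_0}=\sum_{k\ge1}\frac1{v+j_{0,k}^2/x^2},\qquad
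r_0=\frac{\partial_v^2G_0}{\partial_vG_0}=\sum_{k\ge1}\frac1{v+j_{1,k}^2/x^2},
\end{equation}
where $j_{n,k}$ are the positive zeros of $J_n$. Both functions increase with $x$ and decrease with $v$. At fixed $x$, $m_0$ decreases from $x^2/4$ to $0$.

The ratio $m_0/x=I_1(x\sqrt v)/\big(2\sqrt v\,I_0(x\sqrt v)\big)$ has a positive $x$-derivative, since $(\log I_0)''>0$. At $v=0$ it equals $x/4$. Hence
\begin{equation}\label{slope}
x\,m_0'/m_0>1 .
\end{equation}

In terms of $p=1/m_0$, the equation $N[m_0]=0$ reads $(xp')'=-xp\,(xp)'$. The right side is positive by \eqref{slope}, so $p$ is a decreasing convex function of $\log x$. For $0<s<x$ it follows that
\[
p_s-p\ \ge\ -xp'\log\frac{x}{x-s}\ \ge\ -\frac{s\,p'}{1-s/2x}.
\]
The last step uses $\log(a/b)\ge2(a-b)/(a+b)$ for $a\ge b>0$. Multiplying by $(1-s/2x)\,m_0\,(m_0)_s$, we find
\begin{equation}\label{Bpos}
B_s[m_0]\ge0,\qquad 0<s\le x ,
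\end{equation}
where the case $s=x$ follows by continuity.

\paragraph{A maximum principle.}
Fix $v\ge0$ and $x_2\in(0,\ell]$. The ratio $m/m_0$ tends to $1$ as $x\to0$. We claim that \emph{if its maximum $\lambda$ on $[0,x_2]$ exceeds $1$, then this maximum is attained only at $x_2$.}

At an interior maximum we would have
\[
m=\lambda m_0,\qquad m'=\lambda m_0',\qquad m''\le\lambda m_0'',\qquad m_s\le\lambda\,(m_0)_s .
\]
The coefficient of $m_s$ in $B_s[m]$ is then negative, so $B_s[m]\ge\lambda B_s[m_0]\ge0$. On the other hand, $N[m_0]=0$ and \eqref{slope} give
\[
N[m]\le(\lambda-1)\left(1-\frac{x\,m_0'}{m_0}\right)<0 .
\]
This contradicts \eqref{NB} and proves the claim.

\paragraph{The effective neutral energy.}
Apply the principle with $v=0$ and $x_2=\ell$. If $\lambda>1$, then at $x=\ell$ we have $m'\ge\lambda\ell/2$ and $m_s\le m$. By \eqref{ladder}, however, \eqref{m1} can be written as
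\[
\frac x2=m'+m\,\frac{x\cF}{G}+\frac12\int s\,(m-m_s)\frac{G_s}{G}\,\nu(ds).
\]
Since $\cF(u,\ell)\ge0$, this gives $m'\le\ell/2$ at $x=\ell$, a contradiction. Thus $m\le x^2/4$ on $(0,\ell]$. There is then a unique $\omega(u,x)\ge0$ with
\begin{equation}\label{omega}
m(u,x)=m_0\big(\omega(u,x),x\big),
\end{equation}
and it is continuously differentiable because $\partial_vm_0<0$.

Now apply the principle with arbitrary $x_2$ and $v=\omega(u,x_2)$. The ratio equals $1$ at $x_2$, so it is at most $1$ for $x<x_2$. Equivalently, $\omega(u,x)\ge\omega(u,x_2)$ for $x<x_2$. Hence $\omega'\le0$.

\paragraph{Dependence on the energy.}
Put $r(x)=r_0(\omega(u,x),x)$, so that $0<r\le r_0(0,x)=x^2/8$. From $\omega'\le0$ and \eqref{neutral} we get $r'\ge\partial_xr_0\ge0$. For $\nu=0$, the last two equations of \eqref{ladder} give the identity
\[
\partial_xr_0+\frac{x\,r_0}{2m_0}=\frac x2 .
\]
Using it at $v=\omega(u,x)$, we obtain
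\begin{align*}
\cD(r\dot G)&=r'\dot G+r\,\cD\dot G+\frac12\int s\,(r-r_s)\,\dot G_s\,\nu(ds)\\
&\ge\left(\partial_xr_0+\frac{x\,r_0}{2m_0}\right)\dot G=\frac x2\dot G=\cD\ddot G .
\end{align*}
Thus $w=r\dot G-\ddot G$ satisfies $w(0)=0$ and $\cD w\ge0$. Integrating $w'=\cD w+\frac12\int s\,w_s\,\nu(ds)$ gives a Volterra equation whose source and kernel are non-negative. Its Neumann series shows that $w\ge0$. Consequently,
\[
\dot m=m\left(\frac{\ddot G}{\dot G}-m\right)\le m_0\,(r_0-m_0)=\partial_vm_0 ,
\]
where the neutral functions are evaluated at $v=\omega$. Since $\dot m=\dot\omega\,\partial_vm_0$ and $\partial_vm_0<0$, this says that $\dot\omega\ge1$.

Writing $\Omega(u)=\omega(u,\ell)$, we have proved that for all $u\ge E_0$
\begin{equation}\label{key}
\boxed{\ \partial_u\log G(u,\ell)=m_0\big(\Omega(u),\ell\big),\qquad \Omega(u)\ge0,\qquad \partial_u\Omega\ge1 .\ }
\end{equation}
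The classical counterpart of $\Omega$ is $(M')^2/4$. The last inequality is therefore the quantum version of $M''\ge2$.

\section{Phase stability}\label{sec:phase}

\subsection{Entropy}

Let $\psi(u)=\log G(u,\ell)$. By \eqref{key}, $\dot\psi>0$ and $\ddot\psi<0$ on $[E_0,\infty)$. Substituting $u=E-k^2$ in \eqref{rho} gives
\begin{equation}\label{marg}
\rho(E)=\frac{e^{S_0}}{4\pi}\int_{k^2\le E-E_0}e^{\psi(E-k^2)}\,dk .
\end{equation}
This is positive and smooth for $E>E_0$, and has a square-root edge at $E_0$.

The Hessian of $\psi(E-k^2)$ in $(E,k)$ has first diagonal entry $\ddot\psi<0$ and determinant $-2\dot\psi\ddot\psi>0$. It is therefore negative definite. For any $E_1>E_0$ the set $\{E_0+k^2\le E\le E_1\}$ is compact and convex, so $\psi(E-k^2)+\epsilon E^2$ is concave on it for some $\epsilon>0$.

Pr\'ekopa's theorem \cite{Prekopa} states that integrating a log-concave function over some of its variables leaves a log-concave function. Applied to \eqref{marg}, it gives $\partial_E^2\log\rho\le-2\epsilon$ on $(E_0,E_1)$. This proves part (ii). In particular, the thermal distribution $\rho(E)e^{-\beta E}$ has a single peak at every temperature.

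\subsection{Heat capacity}

Set $g(t)=G(E_0+t,\ell)$ for $t\ge0$. Since $\Omega(E_0+t)\ge t$, \eqref{key} gives $g(t)\le g(0)I_0(\ell\sqrt t)$, and the integrals below converge. From \eqref{rho},
\begin{equation}\label{Z}
\cZ(\beta)=\frac{e^{S_0-\beta E_0}}{4\sqrt{\pi\beta}}\int_0^\infty g(t)e^{-\beta t}dt,\qquad
C=\frac12+\beta^2\,{\rm Var}_P(t),
\end{equation}
where $P(t)\propto g(t)e^{-\beta t}$ is a probability density on $t>0$.

For the lower bound, integrate by parts:
\[
\int_0^\infty g\,e^{-\beta t}dt=\frac1\beta\left[g(0)+\int_0^\infty\frac{dg}{dt}\,e^{-\beta t}dt\right].
\]
The bracket is the Laplace transform of a positive measure that is not a point mass. Its logarithm has a positive second derivative in $\beta$, so $C>3/2$.

For the upper bound we use the cut argument of Karlin and Novikoff \cite{KN}. Let $P_c(t)\propto I_0(\ell\sqrt{t-c})\,e^{-\beta t}$ on $t>c$ be a translate of the neutral density. Since
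\[
\int_0^\infty I_0(\ell\sqrt t)e^{-\beta t}dt=\beta^{-1}e^{\ell^2/4\beta},
\]
its variance is $\beta^{-2}+\ell^2/2\beta^3$ for every $c$. Choose $c$ so that $P_c$ and $P$ have the same mean.

For $t>\max(0,c)$, \eqref{key} gives
\[
\frac{d}{dt}\log\frac{P}{P_c}=m_0\big(\Omega(E_0+t),\ell\big)-m_0(t-c,\ell).
\]
This has the sign of $t-c-\Omega(E_0+t)$, which is non-increasing in $t$ and at most $-c$. There are two cases.
\begin{itemize}
\item If $c\le0$, the ratio $P/P_c$ vanishes on $(c,0)$ and is unimodal for $t>0$.
\item If $c>0$, the ratio is infinite on $(0,c)$ and decreases for $t>c$.
\end{itemize}
In either case the set $\{P>P_c\}$ is an interval.

If this interval is empty, then $P=P_c$. It cannot be a half-line starting at some $t_1$, because $(t-t_1)(P-P_c)$ would be non-negative, not identically zero, and of zero integral. In the remaining case it has finite endpoints $t_1<t_2$, and
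\[
{\rm Var}_P(t)-{\rm Var}_{P_c}(t)=\int(t-t_1)(t-t_2)\,(P-P_c)\,dt\le0 .
\]
Hence $C\le3/2+\ell^2/2\beta=3/2+\pi\ell T$, which proves part (iii).

The upper bound is an equality at $Q=0$, and the lower bound is approached as $T\to0$. The upper bound is also independent of $Q$ and $Z$. Thus $C/\ell$ cannot diverge, or develop a latent heat, at finite $T>0$ in any limit of large $Q$ or large $\ell$.

\subsection{Higher genus}

Consider the matrix integral with leading density \eqref{rho}. Its connected amplitude of genus $\gamma$ with $n\ge1$ boundaries has a standard form \cite{IZ,OS}. For $2\gamma-2+n>0$, it equals $\prod_i\sqrt{\beta_i}\,e^{-\beta_iE_0}$ times a polynomial in the $\beta_i$, in $1/\dot\cF(E_0)$ and in finitely many derivatives $\partial_u^k\cF(E_0)$. The cylinder depends on the couplings only through $E_0$.

By part (i), all these quantities are analytic in $Q$ on the whole real line. The disk is analytic by \eqref{Z}, since \eqref{gas} and \eqref{bessel} give locally uniform convergence of its integral for complex $Q$. This proves part (iv).

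Part (i) also shows that $\cF(u)+X=0$ has exactly one solution $u\ge E_0$ for each $X\le0$. The multi-valuedness identified in \cite{JR} as the source of instability therefore never occurs for these couplings.

\subsection{Unstable couplings}\label{sec:converse}

We now prove part (B). The idea is to isolate the negative part of $\mu$, and so reduce the theory to a gas of cusps of positive weight. Instabilities of a single species with positive weight are known from \cite{MT,JR}, and we verify the one that we need directly.

Write $\mu=\mu_+-\mu_-$ with $\mu_-\neq0$. On the line, Lebesgue's differentiation theorem holds for any Radon measure and for one-sided intervals. Hence $\mu_-$-almost every $\ell>0$ has $|\mu|([\ell-\epsilon,\ell])>0$ for all small $\epsilon>0$, and
\begin{equation}\label{density}
\frac{\mu_+([\ell-\epsilon,\ell])}{|\mu|([\ell-\epsilon,\ell])}\to0\qquad(\epsilon\to0).
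\end{equation}
Fix such an $\ell$ and a number $\kappa>0$. Send $\phi_0\to-\infty$, choosing $Q$ so that $|\nu|((0,\ell])=2\kappa$.

The weight $e^{-s\phi_0}$ forces $|\nu|((0,\ell-\epsilon])\to0$ for every $\epsilon>0$. On $[\ell-\epsilon,\ell]$ this weight is a positive superposition of indicators of intervals ending at $\ell$. So \eqref{density} also gives $\nu_+((0,\ell])\to0$. Thus $\nu\to-2\kappa\,\delta_\ell$ weakly on $[0,\ell]$. For $n\ge2$,
\[
|\nu|^{*n}((0,\ell])\le n(2\kappa)^{n-1}|\nu|((0,\ell/2])\to0 .
\]
By \eqref{gas} and \eqref{bessel}, $\cF\to\cF_0+\kappa$ locally uniformly in complex $u$. The same estimates give $|\cF-\cF_0|\le K\,I_0(\ell\sqrt u)$ for $u>0$, with $K$ independent of $\phi_0$. Since $\cF_0/I_0(\ell\sqrt u)\to\infty$, no root can come in from $u=+\infty$.

For $u=-k^2$ we have $\cF_0=-kJ_1(k\ell)/\ell$ and $\dot\cF_0=J_0(k\ell)/2$. Put $v_n=-j_{0,n}^2/\ell^2$. As $u$ decreases from $+\infty$, $\cF_0$ has a negative minimum at $v_1$, a positive maximum at $v_2$ and a deeper minimum at $v_3$. (The standard values of $j_{0,n}|J_1(j_{0,n})|$ are about $1.25$ for $n=1$ and $2.35$ for $n=3$.)

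Let $\kappa_*=-\cF_0(v_1)$. For $\kappa$ near $\kappa_*$, the function $\cF_0+\kappa$ has a simple root $e(\kappa)\in(v_3,v_2)$. This is its largest root when $\kappa>\kappa_*$.

At $\kappa=\kappa_*$ the integral of $\dot\cF_0$ over $(e,v_1)$ vanishes. The integrand is positive to the left of $v_2$ and negative to its right. Since $(v_1-u)^{-1/2}$ is strictly increasing,
\[
\int_{e(\kappa)}^{v_1}\frac{\dot\cF_0(u)\,du}{\sqrt{v_1-u}}<0 .
\]
This inequality persists for $\kappa$ slightly above $\kappa_*$, and we fix such a value. As $\phi_0\to-\infty$, the largest root of $\cF$ tends to $e(\kappa)$, and $\dot\cF\to\dot\cF_0$ locally uniformly. Hence $\rho(v_1)<0$ for all sufficiently negative $\phi_0$. This completes the proof of Theorem \ref{main}.

\section{Example I: Quadratic coupling}\label{sec:ex1}

For $Z=\phi^p$ with $p>1$, \eqref{mu} holds with the positive measure $\mu(ds)=s^{p-2}ds/\big(2\Gamma(p)\big)$. The first model of \cite{LR} has $p=2$, $\phi_0=1$ and $\ell=4\pi$, so that
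\begin{equation}
M(y)=y^2+\frac{Q^2}{2(1+y)},\qquad \nu(ds)=\frac{Q^2}{2}\,e^{-s}ds .
\end{equation}
Theorem \ref{main} gives a positive density of states, a strictly concave entropy and
\begin{equation}
\frac32<C\le\frac32+4\pi^2T
\end{equation}
for every $Q$ and $T$. The absence of a first order transition, found in \cite{LR} classically at order $Q^2$, therefore holds in the exact disk theory.

Two other features reported in \cite{LR} do not survive beyond that order. First, the entropy increases with $T$, both classically by \eqref{Ccl} and in the quantum theory by \eqref{bound}. There is no upturn at low temperature.

Second, the exact metric \eqref{metric} has curvature $R=-2-Q^2/\phi^3$ and is asymptotically AdS$_2$. The term $Q^2/z^3$ in the conformal factor, interpreted in \cite{LR} as Lifshitz behaviour, is the first order expansion of $(z-aQ^2)^{-2}$ for a constant $a$. It represents a shift of the position of the boundary.

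\section{Example II: Exponential coupling}\label{sec:ex2}

For $Z=e^{\alpha\phi}$ with $\alpha>0$ we have $\mu=\delta_\alpha/2\alpha$. This is a single species of defects with negative weight, and part (A) applies however blunt they are. The constant $\phi_0$ only rescales their weight.

The second model of \cite{LR} has $Z\propto e^{-\phi}$ and lies outside \eqref{mu}. Its exact metric function obeys $f'=2y-Q^2/2Z$, so $f\to-\infty$ at large $y$ whenever $Q\ne0$. The static region ends at a second horizon, and there is no asymptotic boundary at which to define the ensemble.

Sums of exponentials separate the classical criterion from the quantum one. Take
\begin{equation}
\frac1Z=e^{-\phi}-e^{-2\phi}+e^{-3\phi}.
\end{equation}
The polynomials $1-\xi+\xi^2$ and $1-2\xi+3\xi^2$ are positive, so $Z$ is positive and increasing on the whole line. By \eqref{Ccl}, its black holes are classically stable for all $Q$ and $\phi_0$. But $\mu$ has a negative atom at $s=2$. By part (B), the density of states is negative for some values of the parameters.

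\section{Concluding remarks}\label{sec:end}

Classically, an increasing coupling is enough for stability at every charge. In the quantum theory \eqref{string}, stability for all parameters requires every derivative of $1/Z$ to alternate in sign. This one condition guarantees a positive density of states, a concave entropy and the bounds \eqref{bound}.

The proof of part (A) uses only $\nu\ge0$. It therefore applies to any deformation of JT gravity by defects of negative weight. It also applies to several gauge fields, and to Yang-Mills fields with $Q^2$ replaced by the quadratic Casimir.

The results hold at fixed charge and order by order in $e^{-S_0}$. We have not addressed the sum over charges or effects that are non-perturbative in $e^{-S_0}$. Part (B) allows $G_N$ and $\phi_0$ to vary, so a coupling that fails the criterion may still be stable at particular values of them. Finally, the quadratic model shows no thermodynamic sign of the condensate suggested in \cite{LR} for the dual SYK system. Including charged matter in the bulk would be a natural way to look for it.

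\appendix
\section{A note on the classical limit}

At finite $\ell$, \eqref{gas} involves only the part of $\nu$ with $s\le\ell$. We check here that the classical thermodynamics of the full coupling is recovered as $\ell\to\infty$. This makes rigorous, for $\nu\ge0$, the leading saddle point behaviour studied in \cite{KL}.

Assume that $M$ attains its minimum $E_{\rm ext}$ at a point $y_*$ interior to the interval where $\hat\nu$ converges. This holds for $Z=\phi^p$ and $Z=e^{\alpha\phi}$ above, with $Q\neq0$. The equation $M'(y_*)=0$ implies $y_*>0$. For $u>E_{\rm ext}$, let $y_u>y_*$ solve $M(y_u)=u$. We show that
\begin{equation}\label{limit}
E_0\to E_{\rm ext},\qquad \frac1\ell\log\big(e^{-S_0}\rho(E)\big)\to y_E\quad(E>E_{\rm ext}).
\end{equation}

We use a version of the Wiener-Hopf factorisation familiar from L\'evy processes with one-sided jumps \cite{Bertoin}:
\[
M(y)-u=(y^2-y_u^2)\big(1-k(y)\big),\qquad
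k(y)=\frac1{y+y_u}\int\nu(ds)\int_0^se^{-(s-t)y_u-ty}\,dt .
\]
The function $k$ is the Laplace transform of a non-negative function, and $1-k(y_u)=M'(y_u)/2y_u>0$. The expansion of $(1-k)^{-1/2}$ has positive coefficients. Hence $G=I_0(y_ux)+\sigma*I_0(y_u\,\cdot)$ with $\sigma\ge0$ and $1+\hat\sigma(y_u)=\big(2y_u/M'(y_u)\big)^{1/2}$. It follows that $G'\ge0$ and
\begin{equation}\label{sandwich}
I_0(xy_u)\le G(u,x)\le\sqrt{\frac{2y_u}{M'(y_u)}}\;e^{xy_u}.
\end{equation}

By \eqref{ladder}, $\ell\,\cF(u)\ge-K_ue^{\ell y_u}$ with $K_u$ independent of $\ell$. For $E_{\rm ext}<a<b<u$, \eqref{dots} and \eqref{sandwich} then give
\[
\cF(u)\ge-\frac{K_a}{\ell}\,e^{\ell y_a}+\frac{u-b}{2}\,I_0(\ell y_b),
\]
which is positive for large $\ell$. Since $u\in U$ by \eqref{sandwich}, we get $E_0<u$. Thus $\limsup E_0\le E_{\rm ext}$.

Conversely, suppose that $E_0\le u<E_{\rm ext}$ for a fixed $u$ and arbitrarily large $\ell$. Then $G(u,\cdot)>0$ on $[0,\infty)$. The Laplace transform of a positive function is singular at its abscissa of convergence \cite{Widder}, whereas $(M-u)^{-1/2}$ is analytic at every real $y\ge y_*$. The transform therefore converges near $y_*$ and has a strictly negative derivative there. This contradicts $M'(y_*)=0$, so $E_0\to E_{\rm ext}$.

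Finally, $G$ increases with $u$. For small $\delta>0$ and large $\ell$, \eqref{marg} gives
\[
\sqrt\delta\;G(E-\delta,\ell)\le2\pi e^{-S_0}\rho(E)\le\sqrt{E-E_0}\;G(E,\ell).
\]
Using \eqref{sandwich}, and taking $\ell\to\infty$ and then $\delta\to0$, we obtain the second limit in \eqref{limit}.

\end{document}
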